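\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\hy}{\hat{\mathbf y}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact isotropy criterion and optimal Leggett axes for bosonic superfluids in composite optical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-dimensional condensate in a potential whose Fourier peaks form concentric regular polygons with $N_1,\dots,N_M$ vertices. We prove that the superfluid response is isotropic for all amplitudes if and only if $\gcd(N_1,\dots,N_M)\ge4$, for arbitrary radii and up to finitely many exceptional interaction strengths. This corrects a recent claim that all such potentials give an isotropic response. A square lattice superposed on a hexagonal one can even be superfluid along one axis and exponentially close to insulating along the other. We then examine the conjecture that the best axes for Leggett's bounds are the perturbative ones. We prove it for the square lattice at every depth and every mean-field interaction strength. We disprove it for a hexagonal superlattice, where exchanging the two prescribed axes gains an exponentially large factor.
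\end{abstract}
\maketitle

A Bose fluid at zero temperature flows without friction, but only part of its mass does so once translational invariance is lost. Leggett showed how to estimate this part, the superfluid fraction, from the density profile alone~\cite{Leggett70,Leggett98}, and Saslow refined the estimate into a variational problem for the phase~\cite{Saslow76}. Ultracold gases have turned these ideas into measurements, first in one-dimensional lattices~\cite{Chauveau23,Tao23} and then in a triangular one~\cite{Rabec25}. The accuracy of Leggett's bounds has also been tested in supersolids~\cite{Blakie24}, disordered gases~\cite{Perez25} and strongly interacting systems~\cite{Pizzino25}.

In two dimensions the superfluid fraction is a tensor, and the bounds depend on the axis along which they are evaluated. P\'erez-Cruz, Astrakharchik and Massignan studied both features for potentials built from regular polygons in Fourier space~\cite{Source}. At second order in the potential they found an isotropic tensor. They also obtained a rule for the axes: the upper bound is best along a Fourier peak, and the lower bound perpendicular to one. They argued that isotropy persists at all orders for the whole family, and conjectured that both findings hold at any interaction strength and temperature.

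In this work we determine exactly which members of the family are isotropic, and we show that both parts of the conjecture fail in general. We also prove the rule for the axes, without perturbation theory, for the square lattice and a class of square superlattices. All results are analytical.

{\it Superfluid fraction and its expansion.}---
We set $\hbar^2/2m=1$, write $\av{\cdot}$ for the spatial mean, and normalize the density $n=\psi^2$ by $\av n=1$. The ground state is the positive solution of the Gross-Pitaevskii equation (GPE)
\begin{equation}\label{GP}
-\Delta\psi+V\psi+\mu_0\psi^3=\mu\psi ,
\end{equation}
where $\mu_0>0$ is the coupling constant times the mean density. In this theory the superfluid tensor is~\cite{Saslow76,Josserand07,Blakie24,Rabec25}
\begin{equation}\label{var}
\be\cdot f\be=\inf_S\av{n\,|\be+\nabla S|^2},
\end{equation}
with $\be$ a unit vector and $S$ running over real trigonometric polynomials. This is the effective conductivity of a medium of local conductivity $n$, and it applies to periodic and quasiperiodic media alike~\cite{JKO}. The potentials of Ref.~\cite{Source} are
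\begin{equation}\label{family}
V(\br)=\sum_{l=1}^M\frac{V_l}{2}\sum_{j=1}^{N_l}e^{i\bq_{lj}\cdot\br},
\end{equation}
where every $N_l$ is even and $\bq_{lj}$ has length $q_l$ and polar angle $2\pi j/N_l$. In the End Matter we show that $\psi$ is unique and that $f$ is real analytic in $(V_1,\dots,V_M)$ on all of $\mathbb R^M$.

Two expansions will be needed. Let $\nu=n-1$, and let $\Gamma$ be the projector on gradients, which multiplies the Fourier component $\bk\ne0$ by the matrix $\hat\bk\hat\bk^T$ and removes $\bk=0$. The minimizing field in Eq.~\eqref{var} is $-(1+\Gamma\nu)^{-1}\Gamma\nu\be$. This gives the classical weak-contrast series~\cite{Brown55,Milton}
\begin{equation}\label{series}
f=1-\av{\nu\Gamma\nu}+\av{\nu\Gamma\nu\Gamma\nu}-\av{\nu\Gamma\nu\Gamma\nu\Gamma\nu}+\cdots .
\end{equation}
Next, put $\psi=1-u$, so that $\nu=-2u+u^2$, and divide Eq.~\eqref{GP} by $\psi$. The Fourier coefficients with $\bk\ne0$ obey
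\begin{equation}\label{rec}
(k^2+2\mu_0)\,u_\bk=\Big[V+\mu_0u^2+\frac{u\,\Delta u}{1-u}\Big]_\bk ,
\end{equation}
and normalization gives $u_{\mathbf 0}=\av{u^2}/2$. These relations determine $u$ order by order in $V$.

{\it Isotropy in composite potentials.}---
Let
\begin{equation}
d=\gcd(N_1,\dots,N_M),
\end{equation}
which is an even number. Our main result is the following dichotomy, valid for arbitrary radii $q_l>0$.

(i) If $d\ge4$, then $f$ is isotropic for all amplitudes and all $\mu_0$.

(ii) If $d=2$, then for all but finitely many $\mu_0>0$ one has $f_{xx}\neq f_{yy}$ on an open set of amplitudes whose complement has measure zero.

Part (i) is Neumann's principle~\cite{Nye}, used for the triangular lattice in Ref.~\cite{Rabec25}. The rotation by $2\pi/d$ preserves $V$, hence $n$ and $f$. It turns the traceless part of $f$ by $4\pi/d$, so that part vanishes when $d\ge4$. The argument extends to the helicity modulus~\cite{Fisher73} at any interaction strength and temperature, provided the box shares the symmetry or the thermodynamic limit exists and is independent of the orientation of the box.

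Part (ii) contradicts the all-orders claim of Ref.~\cite{Source}. The argument given there is correct for one shell, but sums of vectors from different shells are invariant only under rotation by $2\pi/d$. Lack of symmetry does not by itself imply anisotropy, as the second-order result shows. We must therefore exhibit a term that does not cancel.

Let $C(\mu_0)$ be the coefficient of $V_1^2\cdots V_M^2$ in $f_{xx}-f_{yy}$, and let $K=q_1+\dots+q_M$. We will show that $C$ is a rational function with a double pole at the unphysical point $\mu_0=-K^2/2$. It then has only finitely many zeros. For every other $\mu_0>0$, the analytic function $f_{xx}-f_{yy}$ of the amplitudes is not identically zero, which implies (ii).

Iterating Eq.~\eqref{rec} writes $u$ as a sum of rooted trees. Each leaf carries one vector $\bq_{lj}$. Every other vertex joins at least two branches, with a weight polynomial in $\mu_0$. A branch, possibly a whole tree, whose leaves add up to $\bk\neq0$ carries the factor $1/(k^2+2\mu_0)$, and there are no other denominators involving $\mu_0$. By Eq.~\eqref{series}, $C$ is a finite sum of products of at least two trees, so it is rational. Each product has $2M$ leaves, two per shell. Their vectors add up to zero and their lengths add up to $2K$.

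Consider a branch with wavevector $\bk$ whose leaves have total length $Q$. The remaining leaves add up to $-\bk$, so
\begin{equation}\label{triangle}
k\le\min(Q,\,2K-Q)\le K .
\end{equation}
A pole at $-K^2/2$ requires $k=K$. Then $Q=K$, the leaves of the branch all point along $\bk$, and all other leaves point along $-\bk$. Thus $\hat\bk$ is a vertex direction of every polygon. For $d=2$ the only such directions are $\pm\hx$.

Two distinct branches with $Q=K$ cannot be nested. They are therefore disjoint and use up all the leaves. It follows that the pole is at most double, and that a double pole arises only from products of exactly two trees. These come from $-\av{\nu\Gamma\nu}$ with both factors $\nu$ replaced by $-2u$.

For a multi-index $\alpha$, set $Q_\alpha=\sum_l\alpha_lq_l$ and $|\alpha|=\sum_l\alpha_l$. Let $a_\alpha$ be the coefficient of $V^\alpha=\prod_lV_l^{\alpha_l}$ in $u_\bk$ at $\bk=Q_\alpha\hx$. Since $u$ is even, the double-pole part of $C$ is that of
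\begin{equation}\label{pair}
-8\sum_{\alpha}a_\alpha\,a_{\bar\alpha},\qquad \bar\alpha_l=2-\alpha_l ,
\end{equation}
where the sum runs over $\alpha\in\{0,1,2\}^M$ with $Q_\alpha=K$. It always contains $\alpha=(1,\dots,1)$, and it may contain other terms when the radii are commensurate.

Only leaves along $+\hx$ enter $a_\alpha$, so these coefficients obey a closed recursion. Put $a=\sum_{\alpha\ne0}a_\alpha V^\alpha$ and $DV^\alpha=Q_\alpha V^\alpha$. Equation~\eqref{rec} becomes $(Q_\alpha^2+2\mu_0)a_\alpha=-R_\alpha$, where $R_\alpha$ is the coefficient of $V^\alpha$ in
\begin{equation}\label{R}
R=-\tfrac12\sum_lV_l-\mu_0a^2+(a+a^2+\cdots)D^2a .
\end{equation}
At $\mu_0=-K^2/2$ all nonlinear terms in $R$ have positive weights, and $a_\alpha=R_\alpha/(K^2-Q_\alpha^2)$ for $Q_\alpha<K$. Induction on $|\alpha|$ shows that $R_\alpha$ is nonzero with sign $(-1)^{|\alpha|}$ whenever $0<Q_\alpha\le K$. Since $|\alpha|+|\bar\alpha|=2M$, every product $R_\alpha R_{\bar\alpha}$ in Eq.~\eqref{pair} is positive. Hence
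\begin{equation}
\lim_{\mu_0\to-K^2/2}(K^2+2\mu_0)^2\,C=-8\sum_\alpha R_\alpha R_{\bar\alpha}<0,
\end{equation}
and (ii) is proved.

The proof also fixes the order at which isotropy is lost. For generic radii, a sum of vectors $\bq_{lj}$ vanishes only if it vanishes within each shell. A shell then enters a term of $f$ at least twice or not at all. Applying (i) and (ii) to subsets of the shells, we find that the anisotropy starts exactly at order $2s$, where $s$ is the smallest number of shells whose $N_l$ have greatest common divisor 2 (again up to finitely many $\mu_0$). Table~\ref{tab} gives examples.

\begin{table}[t]
\caption{\label{tab}Response of some composite potentials. The last column is the lowest anisotropic order in $V$ for generic radii and interaction strength.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Structure & $\{N_l\}$ & $d$ & Order\\ \hline
Square & $\{4\}$ & 4 & none\\
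Kagom\'e & $\{6,6\}$ & 6 & none\\
Five-fold quasicrystal & $\{10,10\}$ & 10 & none\\
Octagon + dodecagon & $\{8,12\}$ & 4 & none\\
Square + hexagon & $\{4,6\}$ & 2 & 4\\
Three shells & $\{12,20,30\}$ & 2 & 6
\end{tabular}
\end{ruledtabular}
\end{table}

The two potentials simulated in Ref.~\cite{Source} have $d=6$ and $d=10$, so those simulations agree with (i). The potential drawn in its Fig.~1 has $N_1=4$ and $N_2=6$, and falls under (ii). In that case, for generic $r=q_2/q_1$ and $\mu_0\gg q_l^2$, the leading anisotropy is (see End Matter)
\begin{equation}\label{fourth}
f_{xx}-f_{yy}\simeq-\frac38\,\frac{V_1^2V_2^2}{\mu_0^4}\,
\frac{r^2(1+2r^2+5r^4)}{1+r^2+r^4+r^6+r^8+r^{10}} ,
\end{equation}
which vanishes for no $r>0$.

{\it Walls and channels in deep potentials.}---
The anisotropy need not be small. To see this we use Leggett's bounds~\cite{Leggett70,Leggett98},
\begin{equation}\label{LB}
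f^+(\be)=\Big\langle\frac1{\av{n}_\perp}\Big\rangle_\parallel^{-1},\qquad
f^-(\be)=\Big\langle\frac1{\av{1/n}_\parallel}\Big\rangle_\perp ,
\end{equation}
where the averages are taken parallel or perpendicular to $\be$. Within the GPE both are rigorous: $f^-\le\be\cdot f\be\le f^+$. The upper one follows from Eq.~\eqref{var} by letting $S$ depend only on $\be\cdot\br$. The lower one follows by dropping the transverse derivative and applying the Cauchy-Schwarz inequality on each line.

Take $V=\lambda v$ and $\mu=\lambda\bar\mu$, with $v$ and $\bar\mu>\inf v$ fixed and $\lambda\to\infty$. This is the Thomas-Fermi limit, in which $\mu_0$ is of order $\lambda$. Fix $\delta>0$, and call a point \emph{allowed} if $v\le\bar\mu-\delta$ and \emph{forbidden} if $v\ge\bar\mu+\delta$. In the End Matter we prove that, for large $\lambda$,
\begin{equation}\label{TF}
n\ge c\ \ \text{(allowed)},\qquad n\le e^{-c\sqrt\lambda}\ \ \text{(forbidden)}.
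\end{equation}
Here and below $c$ denotes positive constants independent of $\lambda$. Inserting this in Eq.~\eqref{LB} gives four criteria.

(a) If a positive fraction of the lines perpendicular to $\be$ are entirely forbidden (walls), then $f^+(\be)\le e^{-c\sqrt\lambda}$.

(b) If every line perpendicular to $\be$ is allowed on a fixed fraction of its length, then $f^+(\be)\ge c$.

(c) If a positive fraction of the lines parallel to $\be$ are entirely allowed (channels), then $f^-(\be)\ge c$.

(d) If every line parallel to $\be$ is forbidden on a fixed fraction of its length, then $f^-(\be)\le e^{-c\sqrt\lambda}$.

Now choose $N_1=4$, $N_2=6$, $q_1=1$, $q_2=2$ and $V_1=2V_2=2\lambda$. Then
\begin{equation}
v=2\cos x\,(1+\cos\sqrt3y)+\cos2x+2\cos y .
\end{equation}
On a line $y=\text{const}$ with $\cos\sqrt3y\le-7/8$, the first two terms are together at most $5/4$ in modulus. Hence $v\ge1/2$ on the whole line if $\cos y\ge7/8$, and $v\le-1/2$ if $\cos y\le-7/8$. Both kinds of line occur with positive density, because $\sqrt3$ is irrational. At $\bar\mu=0$, criteria (a) and (c) give
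\begin{equation}\label{smectic}
f_{xx}\ge c,\qquad f_{yy}\le e^{-c\sqrt\lambda}.
\end{equation}
Each of the two lattices is isotropic on its own, yet their sum has an arbitrarily large ratio $f_{xx}/f_{yy}$.

{\it Optimal Leggett's bounds beyond perturbation theory.}---
Every shell in Eq.~\eqref{family} has a peak along $\hx$. The rule of Ref.~\cite{Source} therefore states that $f^+$ is smallest along $\hx$ and that $f^-$ is largest along $\hy$.

We first prove this rule for $V=w(x)+w(y)$, with $w$ smooth, even, $2\pi$-periodic and monotone on $[0,\pi]$. This class contains the square lattice of any depth. It also contains the square superlattices with $q_1=1$, integer $q_l$ and $\sum_{l\ge2}q_l^2|V_l|\le|V_1|$, since $|\sin q_lx|\le q_l|\sin x|$. For every $\mu_0>0$ and every direction $\be$ we claim that
\begin{equation}\label{square}
f^+(\hx)\le f^+(\be),\qquad f^-(\hy)\ge f^-(\be).
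\end{equation}

After a translation we may assume $w'\ge0$ on $[0,\pi]$. The function $h=\partial_x\psi/\psi$ vanishes at $x=0$ and $x=\pi$ by symmetry. Differentiating Eq.~\eqref{GP} gives
\begin{equation}
-\nabla\cdot(n\nabla h)+2\mu_0n^2h=-w'(x)\,n .
\end{equation}
By the maximum principle, $h\le0$ for $0<x<\pi$. So for each $y$, the density decreases symmetrically away from $x=0$, and $1/n$ decreases symmetrically away from $x=\pi$.

Let $F$ be either of these two functions, with center $x_0$. Let $P_\be F$ be its average over the lines perpendicular to $\be$. We show, by a rearrangement argument of the Hardy-Littlewood-P\'olya type~\cite{HLP}, that
\begin{equation}\label{major}
\av{\Phi(P_\be F)}\le\av{\Phi(P_{\hx}F)}
\end{equation}
for every convex $\Phi$ and every $\be\ne\pm\hy$.

If $\be$ has irrational slope, then $P_\be F$ is constant and Eq.~\eqref{major} is Jensen's inequality. Otherwise $P_\be F=G(m_1x+m_2y)$, with $G$ periodic and $m_1\neq0$, $m_2$ coprime integers. Given a level $\tau$, let $\sigma$ be the fraction of the circle on which $G>\tau$. For each fixed $y$, the condition $G(m_1x+m_2y)>\tau$ selects the same fraction $\sigma$ of the values of $x$. Among all sets of that size, the interval $I=\{|x-x_0|<\pi\sigma\}$ carries the largest integral of $F(\cdot,y)$. Therefore
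\begin{align}
\av{(G-\tau)_+}&=\av{(F-\tau)\mathbf 1_{G>\tau}}\le\av{(F-\tau)\mathbf 1_I}\nonumber\\
&\le\av{(P_{\hx}F-\tau)_+}.
\end{align}
Both projections have mean $\av F$, and a convex function is an affine function plus a positive superposition of the functions $(\cdot-\tau)_+$. This proves Eq.~\eqref{major}.

Taking $\Phi(z)=1/z$ with $F=n$, and then with $F=1/n$, gives Eq.~\eqref{square}. The excluded axis is covered by the symmetry $x\leftrightarrow y$. Only the monotonicity of $n$ was used. Equation~\eqref{square} thus also holds in the local-density approximation for any positive, increasing equation of state, whatever the interaction and temperature.

For hexagonal superlattices the rule is false. Take four shells with $N_l=6$, radii $q_l=1,2,4,8$ and relative amplitudes $c_l=1,\frac12,-\frac14,\frac18$. The first two shells form the Kagom\'e entry of Table~I in Ref.~\cite{Source}. With $t=\sqrt3y/2$, the profile is
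\begin{equation}\label{hex}
v=\sum_{l=1}^4c_l\Big[\cos q_lx+2\cos\frac{q_lx}2\cos q_lt\Big].
\end{equation}
All Fourier peaks lie along $\hx$ and its images under six-fold rotations, so the rule is unambiguous. The amplitudes are chosen so that the sum telescopes on the line $t=\pi/2$. In the End Matter we verify that
\begin{equation}\label{facts}
v|_{t=\pi/2}=\tfrac18\cos8x,\qquad \min_tv\le-0.17\ \ \text{for all }x .
\end{equation}
By periodicity and uniform continuity, $|v|\le0.135$ on a strip parallel to $\hx$, while $v\le-0.16$ on a fixed fraction of every line parallel to $\hy$. We set $\delta=0.01$.

For $V=\lambda v$ and $\mu=-0.15\lambda$ the strip is a wall, and (a) and (b) give
\begin{equation}\label{upperfail}
f^+(\hx)\ge c,\qquad f^+(\hy)\le e^{-c\sqrt\lambda}.
\end{equation}
For $V=-\lambda v$ and $\mu=0.15\lambda$ the strip is a channel, and (c) and (d) give
\begin{equation}\label{lowerfail}
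f^-(\hx)\ge c,\qquad f^-(\hy)\le e^{-c\sqrt\lambda}.
\end{equation}
In both cases $f$ is isotropic, since $d=6$, and the bound prescribed by the rule misses it by an exponentially large factor. The upper bound is far better \emph{perpendicular} to a Fourier peak, and the lower bound \emph{along} one. The failure is not an artifact of mean-field theory. In the End Matter we obtain it also for exact many-body Gibbs states, at any positive temperature and for any bounded interaction.

{\it Discussion and conclusions.}---
Within the family of Eq.~\eqref{family}, isotropy of the superfluid response is protected by the rotations common to all shells and by nothing else. When these reduce to the rotation by $\pi$, the cancellation found at second order can persist for several more orders, but it eventually fails. Equation~\eqref{smectic} shows that it can fail by an unbounded factor.

The optimal axes for Leggett's bounds are set by the Fourier peaks in weak potentials, and by straight walls and channels in deep ones. The two prescriptions agree for the square lattice, but they can disagree in a superlattice. There the bounds should be optimized over the angle using the measured density, as was done in Ref.~\cite{Rabec25}.

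Our proof of (ii) is restricted to the GPE and does not exclude a finite set of exceptional interaction strengths. We have also not decided whether the rule for the axes holds at all depths for the single-shell triangular lattice or the five-fold quasicrystal.

\section*{End Matter}

{\it Ground state and analyticity.}---
The methods of this section are standard for logistic elliptic equations~\cite{BHR,GT}. Put $\phi=\sqrt{\mu_0}\,\psi$ and $U=V-\mu$, so that
\begin{equation}\label{logistic}
-\Delta\phi+U\phi+\phi^3=0,\qquad\mu_0=\av{\phi^2}.
\end{equation}
Let $E_0$ be the bottom of the spectrum of $-\Delta+V$, and let $\mu>E_0$. In some disk the lowest Dirichlet eigenvalue of $-\Delta+V$ is below $\mu$, so a small multiple of its eigenfunction is a subsolution. By quasiperiodicity, so are its translates to a relatively dense family of disjoint disks. A large constant is a supersolution. Hence there is a bounded positive solution, and Harnack's inequality gives $\inf\phi>0$.

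If $\phi_1$ and $\phi_2$ are such solutions for $U_1$ and $U_2$, their ratio $\eta=\phi_1/\phi_2$ obeys
\begin{equation}\label{ratio}
-\phi_2^{-2}\nabla\cdot(\phi_2^2\nabla\eta)+\phi_2^2\,\eta(\eta^2-1)=(U_2-U_1)\eta .
\end{equation}
The maximum principle yields $\|\eta^2-1\|_\infty\le\|U_1-U_2\|_\infty/\inf\phi_2^2$. This proves uniqueness. Applied to translates, it shows that $\phi$ is quasiperiodic, with frequencies that are integer combinations of those of $V$.

The linearized operator $L=-\Delta+U+3\phi^2$ satisfies
\begin{equation}
\phi^{-1}L(\phi h)=-\phi^{-2}\nabla\cdot(\phi^2\nabla h)+2\phi^2h .
\end{equation}
Its zeroth-order coefficient is bounded away from zero. By the maximum principle and Schauder estimates, $L$ therefore has a bounded, positivity-preserving inverse between H\"older spaces of bounded functions on the plane. The implicit function theorem makes $\phi$ analytic in $(V_1,\dots,V_M,\mu)$, with $\partial_\mu\phi=L^{-1}\phi>0$.

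Consequently $d\mu_0/d\mu>0$. Multiplying Eq.~\eqref{logistic} by $\phi$ and averaging gives $\av{\phi^4}\le(\mu-E_0)\av{\phi^2}$, so $\mu_0\le\mu-E_0$. The maximum principle gives $\mu_0\ge\mu-\sup V$. Thus $\mu_0$ takes each positive value exactly once, and $n$ is analytic in $(V_1,\dots,V_M,\mu_0)$ in the uniform norm. Finally,
\begin{equation}
f=1-\av{n\,\Gamma(\Gamma n\Gamma)^{-1}\Gamma\,n}.
\end{equation}
Since $\Gamma n\Gamma\ge\inf n>0$ on the range of $\Gamma$, the tensor $f$ is analytic too. No small denominators arise, because $\Gamma$ is bounded.

{\it Fourth-order anisotropy.}---
For $\mu_0\to\infty$ one has $\nu=-V/\mu_0$ at every order in $V/\mu_0$. For generic radii, the terms in $V_1^2V_2^2$ then come only from the quartic term of Eq.~\eqref{series}, with wavevectors $\pm\bp$ from the square and $\pm\bq$ from the hexagon. The middle projector removes the orderings whose intermediate wavevector vanishes. The others give
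\begin{equation}
-\frac{V_1^2V_2^2}{8\mu_0^4}\sum_{\bp,\bq}\mathbf z\mathbf z^T,\qquad
\mathbf z=(\hat\bp\hat\bp^T+\hat\bq\hat\bq^T)\frac{\bp+\bq}{|\bp+\bq|},
\end{equation}
where $\hat\bp\in\{\hx,\hy\}$ and $\bq$ takes all six values. Let $\theta_p$ and $\theta_q$ be the polar angles, and put $\omega=e^{i(\theta_q-\theta_p)}$. Regard $\mathbf z$ as a complex number $z$, so that $z_x^2-z_y^2=\mathrm{Re}\,z^2$. Then
\begin{align}
z^2=e^{2i\theta_p}\Big[&\frac{1+r\omega}{1+r/\omega}+1+\omega^2\nonumber\\
&+\frac{(1+\omega^2)^2}{4}\,\frac{1+r/\omega}{1+r\omega}\Big].
\end{align}
The sum over the twelve pairs selects the powers $\omega^j$ with $j\equiv6\pmod{12}$, each with weight 12. For $r<1$ and $j=6,18,\dots$, the first fraction contains $\omega^{-j}$ with coefficient $(1-r^2)r^j$. The last term contains $\omega^j$ with coefficient $(1-r^2)r^{j-4}(1+r^2)^2/4$. Summing over $j$,
\begin{equation}
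\sum_{\bp,\bq}z^2=\frac{3r^2(1-r^2)(1+2r^2+5r^4)}{1-r^{12}} .
\end{equation}
Both sides are rational in $r$, so the identity extends to $r>1$. This is Eq.~\eqref{fourth}.

{\it Density in deep potentials.}---
Here $U=\lambda(v-\bar\mu)$. The maximum principle gives $\phi^2\le B\lambda$, with $B=\bar\mu-\inf v$. Choose $\ell>0$ so that $v$ varies by at most $\delta/2$ over a distance $\ell$. Let $\rho$ be the distance from the point under consideration.

Around an allowed point, $U\le-\lambda\delta/2$ for $\rho<\ell$. Let $j_0$ be the first zero of the Bessel function $J_0$. The function $\zeta=\sqrt{\lambda\delta/4}\,J_0(j_0\rho/\ell)$ is a subsolution of Eq.~\eqref{logistic} in this disk once $\lambda\delta/4\ge j_0^2/\ell^2$. The ratio $\zeta/\phi$ vanishes on the boundary, and satisfies Eq.~\eqref{ratio} with the right side replaced by ``$\le0$''. Its maximum is therefore at most 1, and $\phi^2\ge\lambda\delta/4$ at the center.

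Around a forbidden point, $\Delta\phi\ge\kappa^2\phi$ for $\rho<\ell$, with $\kappa^2=\lambda\delta/2$. Comparison with $\sqrt{B\lambda}\,I_0(\kappa\rho)/I_0(\kappa\ell)$ gives $\phi^2\le B\lambda/I_0(\kappa\ell)^2$ at the center.

For small enough $\delta$ the allowed set has positive density, so $\mu_0/\lambda=\av{\phi^2}/\lambda$ lies between two positive constants. Equation~\eqref{TF} follows from $n=\phi^2/\mu_0$.

{\it The four-shell potential.}---
At $t=\pi/2$, the four terms of Eq.~\eqref{hex} are
\begin{gather*}
\cos x,\qquad \tfrac12\cos2x-\cos x,\\
-\tfrac14\cos4x-\tfrac12\cos2x,\qquad \tfrac18\cos8x+\tfrac14\cos4x .
\end{gather*}
They add up to $\frac18\cos8x$, which is the first claim in Eq.~\eqref{facts}. For the second claim it suffices to take $0\le x\le\pi$, since $v(-x,t)=v(x,t)$ and $v(x+2\pi,t)=v(x,t+\pi)$.

For $0\le x\le\pi/8$ we choose $t=3\pi/5$, where
\begin{align}
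v={}&-\tfrac{\sqrt5-1}{2}\cos\tfrac x2+\tfrac{3-\sqrt5}{4}\cos x+\tfrac{5-\sqrt5}{8}\cos2x\nonumber\\
&-\tfrac{5+\sqrt5}{16}\cos4x+\tfrac18\cos8x .
\end{align}
Since $\cos(x/2)>0.98$, the first line is below $-0.06$. With $\gamma=\cos4x\in[0,1]$, the second line equals $\frac14\gamma^2-\frac{5+\sqrt5}{16}\gamma-\frac18\le-\frac18$. Thus $v<-0.18$.

For $\pi/8\le x\le\pi$ we choose $t=\pi$, where
\begin{equation}
v=\tfrac18\cos8x-b(x),\qquad b(x)=2\cos\tfrac x2-2\cos x .
\end{equation}
The function $b$ is concave in $\cos(x/2)$, so its minimum on an interval is attained at an endpoint. This gives the following bounds, which complete the proof of Eq.~\eqref{facts}.
\begin{center}
\begin{tabular}{cccc}
\hline
$x$ & $b\ge$ & $\cos8x\le$ & $v\le$\\ \hline
$[\pi/8,\pi/6]$ & $0.113$ & $-1/2$ & $-0.175$\\
$[\pi/6,3\pi/16]$ & $0.199$ & $0$ & $-0.199$\\
$[3\pi/16,5\pi/24]$ & $0.250$ & $1/2$ & $-0.187$\\
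$[5\pi/24,\pi]$ & $0.307$ & $1$ & $-0.182$\\ \hline
\end{tabular}
\end{center}

{\it Many-body states at positive temperature.}---
Consider $N$ bosons at inverse temperature $\beta<\infty$, on a periodic cell of the potential $\pm\lambda v(\br/\Lambda)$, with $v$ given by Eq.~\eqref{hex}. Let the interaction be any symmetric function of the positions that is bounded in modulus by $W$. Let $\mathcal K(X,X')$ be the kernel of $e^{-\beta H}$ for distinguishable particles. The bosonic density is proportional to a marginal of $\sum_{\mathcal P}\mathcal K(X,\mathcal PX)$, the sum being over permutations.

The kernel is nonnegative, positive definite and permutation invariant, so this sum lies between $\mathcal K(X,X)$ and $N!\,\mathcal K(X,X)$. By the Feynman-Kac formula, $\mathcal K(X,X)$ is within a factor $e^{\pm\beta W}$ of $\prod_ip(\br_i)$, where $p$ is the diagonal of the one-body kernel. The same formula shows that $4\pi\beta\,p(\Lambda\br)\to e^{\mp\beta\lambda v(\br)}$ uniformly as $\Lambda\to\infty$.

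For large $\Lambda$, the ratio of $n(\Lambda\br)$ to $e^{\mp\beta\lambda v(\br)}$ therefore varies over the cell by at most a factor $2N!\,e^{2\beta W}$. Both expressions in Eq.~\eqref{LB} are increasing and homogeneous of degree one in $n$. Using the levels $0.135$ and $0.16$ found after Eq.~\eqref{facts}, we obtain
\begin{equation}
\frac{f^\pm(\hy)}{f^\pm(\hx)}\le A\,N!\,e^{2\beta W}e^{-0.025\,\beta\lambda},
\end{equation}
where $A$ depends only on $v$ and the sign is that of the potential. For every $N$, $W$ and $\beta$, the rule for the axes thus fails when $\lambda$, and then $\Lambda$, are large enough. The gas is nondegenerate in this regime, so the statement concerns the optimal axes of the two expressions in Eq.~\eqref{LB}, and not their accuracy as estimates of $f$.

\end{document}
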